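\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand\df\textbf

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Quasi-isometry of percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the parameter $p$ of bond percolation on $\Z^d$, $d\ge3$, is
determined by the quasi-isometry class of the infinite cluster whenever $p$
is sufficiently close to $1$. In particular, these clusters fall into a
continuum of different classes. The invariant that separates them measures
the distance to the nearest copy of a large expander.
\end{abstract}

\maketitle

\section{Introduction}

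Let $d\ge3$ and $p\in(0,1)$. Declare the edges of $\Z^d$ independently to be
\df{open} with probability $p$ and \df{closed} with probability $q=1-p$, and
write $\P_p$ and $\E_p$ for probability and expectation. When $p$ exceeds the
critical value $\pc$, there is a.s.\ a unique infinite open cluster $\C$,
which we equip with its graph metric. We write $|\cdot|$ for the maximum norm
on $\Z^d$, and $\beta=\log(1/q)$.

Two connected graphs $X$, $X'$ are \df{quasi-isometric} if there exist
$M<\infty$ and maps $g:X\to X'$, $h:X'\to X$ such that each of $g$, $h$ sends
adjacent vertices to vertices at distance at most $M$, and each of $h\circ g$,
$g\circ h$ moves every vertex by at most $M$. For graphs this is equivalent to
the usual definition.

\begin{thm}\label{main}
For any $d\ge3$, there exist $p_1=p_1(d)<1$ and a function $\Phi$, from
connected graphs of bounded degree to $[0,\infty]$, with the following
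properties.
\begin{enumerate}
\item[(i)] If $X$ and $X'$ are quasi-isometric, then $\Phi(X)=\Phi(X')$.
\item[(ii)] For $p\in(\pc,1)$, there is a constant $\phi(p)<\infty$ such that
$\Phi(\C)=\phi(p)$, $\P_p$-a.s.
\item[(iii)] If $\pc<p<p'<1$ and $p'\ge p_1$, then $\phi(p)<\phi(p')$.
\item[(iv)] As $p\uparrow1$, the ratio $\phi(p)/\beta$ converges to a limit in
$(0,\infty)$.
\end{enumerate}
In particular, for $p$, $p'$ as in {\rm(iii)}, the infinite clusters with
parameters $p$ and $p'$ are a.s.\ not quasi-isometric.
\end{thm}

The last statement holds for every coupling of the two clusters. It says that
no change of the density, however small, can be undone by a map of bounded
distortion, however large. This is so even though every supercritical cluster
has graph distances comparable to those of $\Z^d$ between typical distant
points \cite{AP}.

The theorem does not decide whether two independent clusters with the
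\emph{same} parameter are quasi-isometric, nor does it separate two parameters
both smaller than $p_1$. We have made no effort to estimate $p_1$.

Section \ref{bkg} places the result in context. The invariant $\Phi$ is defined
in Section \ref{sec:wir}, where we also state a formula for its value. The main
work is a differential inequality, proved in Section \ref{sec:est}, and the
theorems are deduced in Section \ref{sec:pf}. Section \ref{sec:eq} comments on
equal parameters.

\section{Background and earlier work}\label{bkg}

Dirr, Dondl, Grimmett, Holroyd and Scheutzow \cite{DDGHS} showed that the open
sites of a dense site percolation on $\Z^d$ contain the graph of a Lipschitz
function on $\Z^{d-1}$. Thus, in codimension one, random defects can be avoided
at the price of bounded distortion. Grimmett and Holroyd \cite{GH} used that
theorem to show that this fails in codimension zero: there is no Lipschitz
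injection of $\Z^d$ into the open sites, and no quasi-isometry between $\Z^d$
and a set of open sites.

If defects cannot be avoided, it may still be possible to match them with those
of a second sample. Ab\'ert asked in 2003 whether two infinite clusters of
independent bond percolations on a Cayley graph are a.s.\ quasi-isometric; see
Peled \cite{Peled}. Basu and Sly \cite{BS} answered the one-dimensional version
affirmatively: two independent Poisson processes on the line are
quasi-isometric. By scaling, their intensities are irrelevant. Basu,
Sidoravicius and Sly \cite{BSS} extended the method to Lipschitz embeddings of
random fields. In the opposite direction, Li, Yu and Zheng \cite{LYZ} proved
that independent random subsets of a product of trees are not quasi-isometric.
Their result extends the quasi-isometric rigidity of higher-rank spaces, and
$\Z^d$ has no such rigidity. We know of no earlier result that separates two
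supercritical clusters of $\Z^d$ with $d\ge3$.

The positive results exploit the fact that a rare defect can be shrunk, and
that the shrunken defect is far more common. We use defects that cannot be
shrunk. Kolmogorov and Barzdin \cite{KB} found that an expander with $N$
vertices needs volume of order $N^{3/2}$ when built in three dimensions from
disjoint wires of unit thickness; see also Gromov and Guth \cite{GG}. The
bound is topological, so shortening the wires does not help. Lemmas
\ref{layout} and \ref{volume} below are versions of their two estimates, and we
include the proofs.

Two further ingredients are borrowed. The parity argument of Lemma
\ref{detour} is that of Tim\'ar \cite{Timar}. The inequality \eqref{han} is an
instance of the sub-additivity of entropy, and for monotone events it amounts
to a classical inequality of reliability theory, \cite[Sect.\ 2.5]{G99}. Our
events are not monotone. The task is to show that their open pivotal edges are
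too few to matter, uniformly in the permitted distortion.

\section{Wirings}\label{sec:wir}

Throughout, $c$ and $C$ denote positive constants that depend only on $d$ and
may change from line to line.

We first fix a family of expanders. There exist an absolute constant
$\lambda>0$ and, for infinitely many $m$, a simple $3$-regular bipartite graph
$K_m$ on $2m$ vertices whose Laplacian has second smallest eigenvalue at least
$\lambda$; see for example \cite{MSS}. From now on $m$ is restricted to these
values. We take the two vertex classes of $K_m$ to be $\{1,\dots,m\}$ and
$\{2m+1,\dots,3m\}$.

Let $H=H_m$ be the Cartesian product of $d-1$ copies of $K_m$. We call its
vertices \df{nodes} and its edges \df{links}. There are $N=(2m)^{d-1}$ nodes,
each of degree $3(d-1)$. The spectral gap of $H$ equals that of $K_m$, so that
\begin{equation}\label{expand}
\text{every set $W$ of at most $N/2$ nodes is left by at least
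$\tfrac12\lambda|W|$ links.}
\end{equation}
Since $d-1\ge2$, the graph $H$ is $2$-connected, and hence any two links lie on
a common cycle. We fix a link $a_0$.

Let $\ell=2\lceil\sqrt m\,\rceil$, and let $\Gamma$ be obtained from $H$ by
replacing each link by a path of $\ell$ edges. Given an integer $t\ge1$, the
\df{star} $\St(v)$ of a node $v$ is the ball of $\Gamma$ with centre $v$ and
radius $\frac12\ell+t$.

An \df{$(m,t)$-wiring} is a connected graph $G$ with at most $tm^d$ vertices
for which there exist a map $\pi:V(G)\to V(\Gamma)$, and a vertex $\sigma(a)$
of $G$ for each link $a$, such that:
\begin{enumerate}
\item[(a)] $\pi$ sends adjacent vertices to vertices at distance at most $t$;
\item[(b)] every vertex of $\Gamma$ that is not a node has at most $t$
preimages under $\pi$;
\item[(c)] if links $a$ and $b$ share a node $v$, then $\sigma(a)$ and
$\sigma(b)$ are joined by a path of $G$ that $\pi$ maps into $\St(v)$.
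\end{enumerate}
The preimage of a node may have any shape. Conditions (a) and (b) say that
these preimages communicate only through long thin necks.

When $\ell>2t$, the following facts are immediate, and we use them freely. The
only node in $\St(v)$ is $v$. No vertex of $\Gamma$ lies in more than two
stars. Finally, $\pi(\sigma(a))$ is not a node, since it lies in the stars of
both ends of $a$.

A connected subgraph $G$ of a graph $X$ is \df{$t$-pendant} at $o\in V(G)$ if
the edges of $X$ outside $G$ meet $G$ only at vertices within distance $t$ of
$o$, this distance being measured in $G$. Give $X$ a root. Let $\rho_X(m,t)$ be
$1$ plus the least distance from the root to a vertex at which some
$(m,t)$-wiring is $t$-pendant, with $\rho_X(m,t)=\infty$ if there is no such
vertex. This quantity is non-increasing in $t$, and we define
\begin{equation}\label{Phi}
\Phi(X)=\lim_{t\to\infty}\ \limsup_{m\to\infty}\ \frac{\log\rho_X(m,t)}{m^d}.
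\end{equation}
The choice of root does not affect $\Phi(X)$.

Let $A_{m,t}$ be the event that the open cluster of the origin is an
$(m,t)$-wiring, for some $\pi$ and $\sigma$ with $\sigma(a_0)=0$. This event
depends on finitely many edges. Put
\[
f_{m,t}(p)=-\log\P_p(A_{m,t}).
\]
The next theorem identifies $\phi$.

\begin{thm}\label{dist}
Let $d\ge3$. There exists $t_0=t_0(d)$ such that, for $p\in(\pc,1)$ and
$t\ge t_0$, we have $\P_p$-a.s.\ that
\[
\log\rho_{\C}(m,t)=\frac1d\,f_{m,t}(p)+o(m^d),\qquad m\to\infty.
\]
\end{thm}

\section{Principal estimate}\label{sec:est}

We begin by checking that wirings exist in $\Z^d$.

\begin{lemma}\label{layout}
There exists $t_0=t_0(d)$ such that, for all $t\ge t_0$, all $m$, and all
$p\in(0,1)$,
\[
f_{m,t}(p)\le Cm^d\log\frac1{pq}.
\]
\end{lemma}

\begin{proof}
Regard the nodes as points of $\Z^{d-1}$, and represent the node $v$ by the
vertical path with vertex set $\{2v\}\times\{1,\dots,3m(d-1)\}$. Number the
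edges of $K_m$ from $1$ to $3m$. For each $i\le d-1$, choose $i'\le d-1$ with
$i'\ne i$.

A link $\{u,v\}$ changes a single coordinate $i$, along the $j$th edge of $K_m$
say. Represent it by the following path at height $z=3m(i-1)+j$. Start at
$(2u,z)$, take one positive step in direction $i'$, travel in direction $\pm i$
as far as necessary, and step back to $(2v,z)$. The interior vertices of this
path have odd $i'$th coordinate, and so they avoid the vertical paths. Two links
at the same height have the same $i$ and $j$. They therefore differ in some
other coordinate, and their paths are disjoint.

The union $G$ of all these paths has at most $Cm^d$ vertices, and the path of
each link has length at least $2m+4\ge\ell$. Let $\pi$ send the vertical path
of $v$ to $v$. On the path of $\{u,v\}$, let $\pi$ map the first $\ell$ edges
bijectively to the corresponding path of $\Gamma$, and map the remainder to
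$v$. Let $\sigma(a)$ be the preimage of the midpoint of $a$. Then (a)--(c) hold
with $t=1$, so that $G$ is an $(m,t)$-wiring once $t\ge C$.

Translate $G$ so that $\sigma(a_0)=0$. The cluster of the origin equals $G$
with probability at least $(pq)^{2d|V(G)|}$.
\end{proof}

Our main estimate is as follows. It is essential that its constants do not
depend on $t$.

\begin{lemma}\label{key}
There exist $q_0,c_1,C_1>0$, depending only on $d$, with the following
property. For every $t\ge t_0$ there exists $m_0=m_0(d,t)$ such that, for
$m\ge m_0$ and $q\le q_0$, the function $f=f_{m,t}$ satisfies
\[
f\ge c_1\beta m^d,\qquad
\frac{df}{d\beta}\ge(1-C_1q)\,\frac f\beta.
\]
\end{lemma}

We prepare for the proof with three deterministic lemmas.

\begin{lemma}\label{volume}
Let $\ell>2t$ and $m\ge C$. Every subgraph $G$ of $\Z^d$ that is an
$(m,t)$-wiring has at least $cm^d$ vertices.
\end{lemma}

\begin{proof}
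For each node $v$, choose a link $a(v)$ at $v$ and set $x_v=\sigma(a(v))$. For
each link $b=\{u,v\}$, use (c) to join $x_u$ to $\sigma(b)$ and $\sigma(b)$ to
$x_v$. The resulting walk $P_b$ is mapped by $\pi$ into $\St(u)\cup\St(v)$.
Hence any site lies on at most $6(d-1)$ of the walks $P_b$, and equals $x_v$
for at most two nodes $v$.

Let $\epsilon=\frac12\,5^{-d}$, and write $B(z,r)=\{x\in\Z^d:|x-z|\le r\}$. Let
$R$ be minimal such that some ball $B(z,R)$ contains $x_v$ for at least
$\epsilon N$ nodes $v$. We have $R\ge1$ as soon as $\epsilon N>2$.

If $R\le r\le2R$, then $B(z,r)$ is covered by $5^d$ balls of radius $R-1$. The
number of $v$ with $x_v\in B(z,r)$ therefore lies between $\epsilon N$ and
$N/2$. By \eqref{expand}, at least $\frac12\lambda\epsilon N$ of the walks
$P_b$ have exactly one end in $B(z,r)$, and each of these visits the sphere
$\{x:|x-z|=r\}$. This sphere thus contains at least $cN$ vertices of $G$.

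Taking $r=R$, we find that $cN\le CR^{d-1}$, whence $R\ge cm$. Summing over $r$
gives $|V(G)|\ge cNR\ge cm^d$.
\end{proof}

Call two edges of $\Z^d$ \df{neighbours} if they lie in a common unit square,
and call a set $\Sigma$ of edges \df{$*$-connected} if it is connected under
this relation. Let $\Sigma^+$ consist of the edges of $\Sigma$ and their
neighbours. A site \df{touches} $\Sigma$ if it is an endpoint of an edge of
$\Sigma$.

\begin{lemma}\label{detour}
Let $\Sigma$ be $*$-connected, and let $x$ and $y$ touch $\Sigma$. If $x$ and
$y$ are joined by a walk with no edge in $\Sigma$, then they are joined by a
path with all its edges in $\Sigma^+\setminus\Sigma$.
\end{lemma}

\begin{proof}
Let $T$ be the set of sites that can be reached from $x$ along edges of
$\Sigma^+\setminus\Sigma$, and suppose that $y\notin T$. Let $\Pi$ be the set
of edges with exactly one endpoint in $T$. No edge of $\Sigma^+\setminus\Sigma$
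belongs to $\Pi$, so no unit square meets both $\Pi\cap\Sigma$ and
$\Pi\setminus\Sigma$. Every unit square contains an even number of edges of
$\Pi$, and hence an even number of edges of $\Pi\cap\Sigma$. The unit squares
generate the cycle space of $\Z^d$ modulo $2$. It follows that every closed
walk traverses $\Pi\cap\Sigma$ an even number of times.

Since $\Sigma$ is $*$-connected, there is a path from $x$ to $y$ within
$\Sigma^+$. It crosses $\Pi$ an odd number of times, always along an edge of
$\Sigma$. On returning to $x$ by the given walk, we obtain a contradiction.
\end{proof}

The next lemma says that, however thick a wiring may be, it contains a wiring
that runs alongside a single $*$-connected set of mostly closed edges. Let
\begin{equation}\label{n0}
n_0=2dt\,|V(\Gamma)|\le Ct\,m^{d-1/2}.
\end{equation}

\begin{lemma}\label{skeleton}
Let $\ell>2t$, and suppose that $A_{m,t}$ occurs. Let $G$ be the open cluster
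of the origin, with maps $\pi$ and $\sigma$. There exist a $*$-connected set
$\Sigma$ and a connected subgraph $S$ of $G$ such that:
\begin{enumerate}
\item[(i)] $\Sigma$ contains all edges at the origin, and at most $n_0$ of its
edges are open;
\item[(ii)] every edge of $S$ lies in $\Sigma^+$;
\item[(iii)] $S$ contains every $\sigma(a)$, and every connected graph $G'$
with $S\subseteq G'\subseteq G$ is an $(m,t)$-wiring with the same $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the set of vertices of $G$ that $\pi$ does not send to a node. It
contains every $\sigma(a)$, and $|Z|\le t|V(\Gamma)|$ by (b). Call an edge
\df{marked} if it is closed or has an endpoint in $Z$. The $2d$ edges at any
site form a $*$-connected set. Let $\Sigma$ be the $*$-component of the marked
edges that contains the edges at $0=\sigma(a_0)$. Then (i) holds. Moreover,
\begin{itemize}
\item if a vertex of $Z$ touches $\Sigma$, then all its edges lie in $\Sigma$;
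\item every edge of $\Sigma^+\setminus\Sigma$ is open and has no endpoint in
$Z$.
\end{itemize}

Define a \df{stretch} to be a walk in $G$ of positive length that has no edge
in $\Sigma$ and whose two ends touch $\Sigma$. By the first observation, the
ends of a stretch are not in $Z$. By Lemma \ref{detour}, they are joined by a
path in $\Sigma^+\setminus\Sigma$. By the second observation, this path lies in
$G$ and avoids $Z$. Distinct nodes are at distance at least $\ell>t$, so (a)
implies that $\pi$ is constant along the path. We have shown that:
\begin{equation}\label{stretch}
\parbox{0.8\textwidth}{the two ends of a stretch are sent by $\pi$ to the same
node $v$, and are joined by an open path within $\pi^{-1}(v)$ whose edges lie
in $\Sigma^+$.}
\end{equation}

We claim that $\sigma(a)$ touches $\Sigma$ for every link $a$. This is clear
for $a_0$. For $a\ne a_0$, take a cycle of $H$ through $a_0$ and $a$. Removal
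of these two links leaves two paths, with disjoint node sets $W_1$ and $W_2$.
By (c), there is a walk in $G$ from $0$ to $\sigma(a)$ that $\pi$ maps into the
stars of $W_1$, and a walk from $\sigma(a)$ to $0$ that $\pi$ maps into the
stars of $W_2$. Let $x$ be the last vertex of the first walk that touches
$\Sigma$, and $y$ the first such vertex of the second walk. If $\sigma(a)$ does
not touch $\Sigma$, then the portion from $x$ to $y$ is a stretch. By
\eqref{stretch}, $\pi(x)=\pi(y)$ is a node, which must belong to both $W_1$ and
$W_2$. This is impossible, and the claim follows.

Choose one path as in (c) for each pair of links sharing a node. Its ends touch
$\Sigma$, so it is a concatenation of edges of $\Sigma$ and stretches. Replace
every stretch by the path given in \eqref{stretch}. The new walk is open, its
edges lie in $\Sigma^+$, and its image under $\pi$ is contained in that of the
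old path. Let $S$ be the union of the new walks. It is connected because $H$ is
connected, and it satisfies (ii). Finally, (a), (b) and the bound on the number
of vertices pass to subgraphs of $G$, while (c) holds within $S$. This proves
(iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Write $A=A_{m,t}$. For a configuration in $A$, let $N_+$ be the number of open
edges whose closure yields a configuration outside $A$, and let $N_-$ be the
number of closed edges whose opening does so. Set $n_\pm=\E_p(N_\pm\mid A)$.

Russo's formula, in the form valid for arbitrary events, reads
\[
\frac d{dp}\P_p(A)=\Bigl(\frac{n_+}p-\frac{n_-}q\Bigr)\P_p(A).
\]
Since $dp/d\beta=q$, this gives
\begin{equation}\label{russo}
\frac{df}{d\beta}=n_--\frac qp\,n_+.
\end{equation}

For a function $F\ge0$ of finitely many independent variables, let
$\Ent F=\E(F\log F)-\E F\log\E F$. Let $\Ent_eF$ be the same quantity computed
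in the variable $e$ alone, with the others held fixed. Then
$\Ent F\le\sum_e\E(\Ent_eF)$; see \cite[Thm 4.10]{BLM}. We apply this to
$F=1_A/\P_p(A)$, for which $\Ent F=f$. Given the states of the other edges,
$\Ent_eF$ equals $q\beta/\P_p(A)$ if only the closed state of $e$ leads to $A$,
equals $p\log(1/p)/\P_p(A)$ if only the open state does, and vanishes
otherwise. Therefore
\begin{equation}\label{han}
f\le\beta n_-+\log(1/p)\,n_+.
\end{equation}
Assume that $\beta\ge1$, so that $\log(1/p)\le q/p\le2q$. By \eqref{russo} and
\eqref{han},
\begin{equation}\label{diff}
\frac{df}{d\beta}\ge\frac f\beta-4q\,n_+.
\end{equation}

It remains to bound $f$ from below and $n_+$ from above. Let $Y$ be the
supremum of the sizes of those $*$-connected sets that contain a fixed edge at
the origin and have at most $n_0$ open edges. If $Y\ge n$, then there is such a
set of size exactly $n$. At most $C^n$ $*$-connected sets of size $n$ contain a
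given edge. Hence, if $q_0$ is small enough in terms of $d$ and $q\le q_0$,
\begin{equation}\label{peierls}
\P_p(Y\ge n)\le C^n2^nq^{n/2}\le e^{-\beta n/4},\qquad n\ge2n_0.
\end{equation}

Let $m$ be large enough for Lemmas \ref{volume} and \ref{skeleton} to apply. On
$A$, take $\Sigma$ and $S$ as in Lemma \ref{skeleton}. By part (iii) of that
lemma, closing an edge outside $S$ does not destroy $A$. Also, $S$ is itself an
$(m,t)$-wiring. Since $|E(S)|\le|\Sigma^+|\le C|\Sigma|\le CY$, we deduce with
the help of Lemma \ref{volume} that
\begin{equation}\label{onA}
N_+\le CY\quad\text{and}\quad Y\ge c_2m^d\qquad\text{on }A,
\end{equation}
where $c_2=c_2(d)>0$.

By \eqref{n0}, we may choose $m_0$ so that $c_2m^d\ge2n_0$ for $m\ge m_0$. Then
\eqref{peierls} and \eqref{onA} give $f\ge\frac14c_2\beta m^d$, which is the
first claim. In particular, $n_1:=\lceil4f/\beta\rceil$ is at least $2n_0$.
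Using \eqref{peierls} once more,
\[
\E_p(Y\mid A)\le n_1+\sum_{n>n_1}e^{f}e^{-\beta n/4}
\le\frac{4f}\beta+C\le\frac{Cf}\beta.
\]
Thus $n_+\le Cf/\beta$, and the second claim follows from \eqref{diff}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{dist}}\label{sec:pf}

We use three standard facts about percolation with $p>\pc$.
\begin{enumerate}
\item[(P1)] With positive probability, a given boundary site of a half-space
lies in an infinite open path of that half-space \cite{GM}.
\item[(P2)] The probability that the cluster of the origin is finite and has
diameter at least $r$ decays exponentially in $r$ \cite[Sect.\ 8.4]{G99}.
\item[(P3)] There exists $\gamma=\gamma(p,d)$ such that the probability that
$0$ and $y$ are connected, but by no open path of length at most $\gamma|y|$,
decays exponentially in $|y|$ \cite{AP}.
\end{enumerate}
By (P3) and the Borel--Cantelli lemma, there is a.s.\ a finite random $\gamma'$
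such that every $y\in\C$ lies within graph distance $\gamma'(1+|y|)$ of the
root of $\C$.

\begin{proof}[Proof of Theorem \ref{dist}]
Fix $p\in(\pc,1)$, $t\ge t_0$ and $\eta>0$, and write $f=f_{m,t}(p)$. In this
proof, $K$ denotes a finite constant that may depend on $d$, $p$ and $t$. By
Lemma \ref{layout}, $f\le Km^d$.

We first bound $\rho_\C$ from below. Suppose that $\C$ contains an
$(m,t)$-wiring $G$ that is $t$-pendant at $o$ and has $\sigma(a_0)=z$. Then the
edges of $G$ are open, and all other edges meeting $G$ are closed, except
possibly for at most $K$ edges near $o$. For given $G$ and $o$, the probability
of this is at most $K$ times the probability that the cluster of $z$ equals
$G$. We sum over $o$ and $G$. For a given site $z$, such a wiring exists with
probability at most $Km^de^{-f}$.

Let $R=\exp(f/d-\eta m^d)$. When $R\ge1$, the probability that such a wiring
exists with $|z|\le2R$ is at most $Km^de^{-d\eta m^d}$, which is summable in
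$m$. If $f\ge2d\eta m^d$ and $m$ is large, then $R$ exceeds the sum of $tm^d$
and the norm of the root. In that case, $\rho_\C(m,t)\le R$ would entail
$|z|\le2R$. Therefore, a.s.,
\[
\log\rho_\C(m,t)\ge f/d-2\eta m^d\qquad\text{for all large }m,
\]
the inequality being trivial when $f<2d\eta m^d$.

We turn to the upper bound. Let $r=m^{2d}$, with $m$ so large that $r\ge tm^d$,
and let $e_1$ be the first coordinate vector. Let $B_x$ be the event that:
\begin{itemize}
\item there is an open $(m,t)$-wiring $G$ whose lexicographically last vertex
is $x$, and $\langle x,x+e_1\rangle$ is the unique open edge that meets $G$
without belonging to it;
\item $x+e_1$ is joined to a site at distance $r$ from it by an open path in
the half-space $\{y:y_1>x_1\}$.
\end{itemize}
Each graph contributing to $A_{m,t}$ has a translate with last vertex $x$, and
each translate arises from at most $tm^d$ such graphs. Opening the edge
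$\langle x,x+e_1\rangle$ multiplies the probability by $p/q$. The second
requirement concerns only edges that do not meet $G$. By (P1),
\[
\P_p(B_x)\ge\frac{e^{-f}}{Km^d}.
\]

Now let $R=\exp(f/d+\eta m^d)$. The events $B_x$ with $x\in5r\Z^d$ are
independent, and the number of such $x$ with $|x|\le R$ is at least
$(R/5r)^d$. For large $m$, the probability that none of these events occurs is
at most $\exp(-e^{\eta m^d})$. By (P2), and since $R\le e^{(K+\eta)m^d}$, the
probability that some site $x$ with $|x|\le R$ lies in a finite cluster of
diameter at least $r$ is summable in $m$.

Consequently, a.s.\ for all large $m$, the event $B_x$ occurs for some $x\in\C$
with $|x|\le R$. The corresponding wiring is $t$-pendant in $\C$ at $x$, whence
$\rho_\C(m,t)\le1+\gamma'(1+R)$. Since $\eta$ was arbitrary, the theorem is
proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi$ be given by \eqref{Phi}.

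(i) Let $g$, $h$, $M$ be as in the definition of quasi-isometry. Let $G$ be an
$(m,t)$-wiring, with maps $\pi$ and $\sigma$, that is $t$-pendant in $X$ at
$o$. We shall find an $(m,t')$-wiring that is $t'$-pendant in $X'$ at $g(o)$,
where $t'$ depends only on $t$, $M$ and the maximal degrees.

Extend $\pi$ to $X$ by setting $\pi=\pi(o)$ off $G$. Since $G$ is $t$-pendant,
the extension sends adjacent vertices to vertices at distance at most $2t^2$.
Put $s=M^2+M$ and $r=M(s+t)+M$. Let $D$ be the ball of $X'$ with centre $g(o)$
and radius $r$, and let
\[
U=h^{-1}(V(G))\cup D.
\]
If $h(y)$ lies outside $G$ but within distance $s$ of it, then $h(y)$ is within
distance $s+t$ of $o$, and so $y\in D$. Hence $U$ contains every $y$ for which
$h(y)$ is within distance $s$ of $G$. In particular, $U$ contains all
neighbours of $h^{-1}(V(G))$, and all vertices within distance $M$ of
$g(V(G))$.

Let $G'$ be the component of $g(o)$ in the subgraph of $X'$ induced by $U$. An
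edge that meets $G'$ without belonging to it must leave $U$, and so its
endpoint in $G'$ lies in $D$. Thus $G'$ is $r$-pendant at $g(o)$.

Set $\pi'=\pi\circ h$ and $\sigma'=g\circ\sigma$. Then (a) holds with $2Mt^2$
in place of $t$. The set $D$ and the fibres of $h$ have bounded size. This
yields (b) and the bound on the number of vertices of $G'$, for a suitable
$t'$. Given a path of $G$, join the images under $g$ of its consecutive
vertices by geodesics of $X'$. The resulting walk lies in $U$, and indeed in
$G'$, since $G$ is connected and contains $o$. Its image under $\pi'$ stays
within distance $2t^2s$ of the image under $\pi$ of the original path. This
gives (c).

If we root $X'$ at the image of the root of $X$, it follows that
$\rho_{X'}(m,t')\le M\rho_X(m,t)$ for all $m$. Therefore $\Phi(X')\le\Phi(X)$,
and equality holds by symmetry.

(ii) By Theorem \ref{dist}, $\Phi(\C)$ is a.s.\ equal to
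\[
\phi(p):=\frac1d\,\lim_{t\to\infty}\ \limsup_{m\to\infty}\
\frac{f_{m,t}(p)}{m^d}.
\]
By Lemma \ref{layout},
\begin{equation}\label{upper}
\phi(p)\le C\log\frac1{pq}.
\end{equation}

(iii) Decrease $q_0$ if necessary so that $C_1q_0\le\frac12$, $q_0\le e^{-1}$
and $1-q_0>\pc$. Let $1-q_0\le p<p'<1$, with corresponding values
$\beta<\beta'$. We integrate the differential inequality of Lemma \ref{key},
and then let $m\to\infty$ and $t\to\infty$ in turn. Since the constants do not
depend on $t$, we obtain
\begin{equation}\label{lower}
\phi(p)\ge\frac{c_1\beta}d,\qquad
\phi(p')\ge\phi(p)\exp\biggl(\int_\beta^{\beta'}
\frac{1-C_1e^{-u}}u\,du\biggr).
\end{equation}
The integrand is positive, so $\phi$ is strictly increasing on $[1-q_0,1)$, and
it tends to infinity as $p\uparrow1$. By \eqref{upper} and the fact that
$\pc>0$, it is bounded on $(\pc,1-q_0]$. It suffices to choose $p_1>1-q_0$ with
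$\phi(p_1)$ larger than this bound.

(iv) By \eqref{lower},
\[
\frac{\phi(p')}{\beta'}\ge e^{-C_1q}\,\frac{\phi(p)}\beta,
\qquad1-q_0\le p<p'<1.
\]
Let $p'\uparrow1$ and then $p\uparrow1$ to see that the lower limit of
$\phi(p)/\beta$ is no smaller than its upper limit. The common value is
positive and finite by \eqref{lower} and \eqref{upper}.
\end{proof}

\section{Equal parameters}\label{sec:eq}

The invariant $\Phi$ takes the same value on two independent clusters with the
same parameter, so it cannot answer that case of Ab\'ert's question. We indicate
where the difficulty lies; nothing in this section is claimed as a result.

One may try to use many different expanders in place of the single graph $H_m$.
There are $\exp(O(m^{d-1}\log m))$ graphs of the relevant size and degree, and
one would hope to show that the nearest wiring in one cluster has a type that
occurs only much farther away in the other. This would require control of the
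dependence of $f_{m,t}$ on $t$ to within $o(m^{d-1}\log m)$. The limit in
\eqref{Phi} provides such control only on the scale $m^d$. That is enough for
Theorem \ref{main}, because a change in $p$ acts on the scale $m^d$.

\end{document}
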